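\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\LHT{\operatorname{LHT}}
\newcommand\wt{\operatorname{wt}}
\newcommand\lm{{\lambda/\mu}}
\newcommand\UU{\mathcal{U}}
\newcommand\oU{\overline{U}}
\newcommand\vx{\mathbf{x}}
\newcommand\vK{\mathbf{K}}
\newcommand\vH{\mathbf{H}}
\newcommand\vP{\mathbf{P}^*}
\newcommand\vi{\mathbf{i}}
\newcommand\bb{\mathsf{b}}
\newcommand\ts{\tilde{\sigma}}
\newcommand\tn{\tilde{\nu}}
\newcommand\tw{\widetilde{w}}
\newcommand\ha{\hat{a}}
\newcommand\pt[2]{\langle #1\rangle_{#2}}
\newcommand\flr[1]{\left\lfloor #1\right\rfloor}

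\title{Lecture hall tableaux and Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Corteel, Jonnadula, Keating, and Kim expressed the mixed moments and
  the coefficients of Askey--Wilson polynomials as sums over paths in
  the lecture hall graph. Through determinants, their models reach the
  Koornwinder polynomials only when \( t=q \). We remove this
  restriction. In any number of variables and with all six parameters
  free, the mixed moments and the coefficients of Koornwinder
  polynomials are generating functions for lecture hall tableaux, with
  positive weights built from Macdonald's Pieri coefficients. As
  applications we extend the positivity and the symmetry of the
  Askey--Wilson model, and the tableau formula for little
  \( q \)-Jacobi polynomials, to arbitrary \( t \).
\end{abstract}

\maketitle

\section{Introduction}

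A family of orthogonal polynomials and a reference basis determine two
mutually inverse matrices. The \emph{mixed moments} expand the
reference basis in the orthogonal polynomials, and the
\emph{coefficients} go in the other direction. In one variable,
Viennot \cite{Viennot} described both matrices by lattice paths.
Corteel and Kim \cite{CK} found that lecture hall partitions give
another description for the little \( q \)-Jacobi polynomials.
Corteel, Jonnadula, Keating, and Kim \cite{CJKK} then carried this
description to the top of the \( q \)-Askey scheme, by putting explicit
weights on the lecture hall graph for the Askey--Wilson polynomials.

That graph is planar, so the Lindstr\"om--Gessel--Viennot lemma turns
each of these models into a tableau model for the multivariate
polynomials defined by a bialternant formula. However, the
multivariate analogue of the Askey--Wilson family is Koornwinder's
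family \( K_\lambda(\vx;a,b,c,d;q,t) \) \cite{Koo92}, and bialternants
give only its slice \( t=q \). For general \( t \) there is no such
determinant. The later work on these moments that we know of
\cite{Cho,CKK,CKKLLS} also stays within the slice \( t=q \).

In this paper we show that the same tableaux and the same weight
system work for every \( t \). Fix the number \( n \) of variables.
For a cell \( u=(i,j) \), let
\[
  h(u)=n+j-i, \qquad \chi(u)=q^{j-1}t^{n-i}.
\]
Let \( \LHT(\lm) \) be the set of fillings \( T \) of \( \lm \) with
nonnegative integers such that \( T(u)/h(u) \) decreases weakly along
rows and strictly down columns. Let \( \LHT^*(\lm) \) be the set of
those for which it increases strictly along rows and weakly down
columns. These are the \emph{lecture hall tableaux} of \cite{CK}.
Define
\begin{equation}\label{eq:w}
  \tw_s(\chi)=(abcd\chi^2)^m\times
  \begin{cases}
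    -a^{-1}\chi^{-1} & \mbox{if \( s=8m \)},\\
    b & \mbox{if \( s=8m+1 \)},\\
    c & \mbox{if \( s=8m+2 \)},\\
    -abc\chi & \mbox{if \( s=8m+3 \)},\\
    d & \mbox{if \( s=8m+4 \)},\\
    -abd\chi & \mbox{if \( s=8m+5 \)},\\
    -acd\chi & \mbox{if \( s=8m+6 \)},\\
    a^2bcd\chi^2 & \mbox{if \( s=8m+7 \)},
  \end{cases}
  \qquad
  w_s=
  \begin{cases}
    a & \mbox{if \( s=0 \)},\\
    \tw_s & \mbox{if \( s\ge1 \)}.
  \end{cases}
\end{equation}

We use two reference bases. One consists of the multivariate
continuous \( q \)-Hermite polynomials
\( H_\lambda=K_\lambda(\vx;0,0,0,0;q,t) \). The other consists of
Okounkov's interpolation polynomials \( P^*_\lambda(\vx;a) \), which
play the role of the factorial basis. Write
\[
  H_\lambda=\sum_\mu\sigma_{\lambda,\mu}K_\mu,\qquad
  K_\lambda=\sum_\mu\nu_{\lambda,\mu}H_\mu,\qquad
  P^*_\lambda=\sum_\mu\ts_{\lambda,\mu}K_\mu,\qquad
  K_\lambda=\sum_\mu\tn_{\lambda,\mu}P^*_\mu .
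\]
In Definition~\ref{def:wt} we introduce weights \( \wt(T) \) and
\( \wt^*(T) \). Each is a Laurent monomial in \( q,t \) times a
product of Macdonald's Pieri coefficients. They do not involve
\( a,b,c,d \), and they are positive for \( 0<q,t<1 \). Our main result
is the following.

\begin{thm}\label{thm:main}
  Let \( n\ge1 \) and \( 0<q,t<1 \). For all partitions
  \( \mu\subseteq\lambda \) with at most \( n \) parts,
  \begin{align*}
    \sigma_{\lambda,\mu}
    &=\sum_{T\in\LHT(\lm)}\wt(T)
      \prod_{u\in\lm}w_{\flr{T(u)/h(u)}}(\chi(u)),\\
    \nu_{\lambda,\mu}
    &=(-1)^{|\lm|}\sum_{T\in\LHT^*(\lm)}\wt^*(T)
      \prod_{u\in\lm}w_{\flr{T(u)/h(u)}}(\chi(u)),
  \end{align*}
  as formal series in \( a,b,c,d \). The same formulas hold for
  \( \ts_{\lambda,\mu} \) and \( \tn_{\lambda,\mu} \) with \( \tw \)
  in place of \( w \). All four quantities vanish if
  \( \mu\not\subseteq\lambda \).
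\end{thm}

When \( t=q \), both weights reduce to
\( \prod_u q^{T(u)\bmod h(u)} \). Taking also \( n=1 \), we recover
\cite[Theorem~5.3 and Proposition~4.23]{CJKK}, up to a factor \( 2 \)
in the variable and, in the latter, an exchange of \( b \) and
\( d \).

The main features of the univariate theory survive for general
\( t \). There is a finite model of height \( 1 \), in which one can
let \( q\to1 \) (Theorem~\ref{thm:height1}). The total positivity of
\cite[Corollary~6.2]{CJKK} becomes a positivity statement for all
\( t \) (Corollary~\ref{cor:pos}), and the symmetry in \( a,b,c,d \)
comes from exchanging neighboring rows (Proposition~\ref{prop:sym}).
The model also descends to the multivariate big and little
\( q \)-Jacobi polynomials, which extends the tableau formula of
\cite{CK} to all \( t \) (Corollary~\ref{cor:jacobi}).

Our starting point is Okounkov's binomial formula \cite{Okounkov},
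developed further by Rains \cite{Rains}. The Pieri recursion that we
extract from it is known; see Chen and Sahi \cite{CS}, who solve it by
sums over saturated chains of partitions. The weights \eqref{eq:w} and
the plan of expanding and stacking rows come from \cite{CJKK}. The
Macdonald version of the expanding lemma, \eqref{eq:expand} below, is
a form of the five-term relation of Garsia and Mellit \cite{GM}, and
related identities for skew Macdonald polynomials appear in
\cite{Rains}. We derive what we need from a single exchange relation,
which we prove directly. What replaces the
Lindstr\"om--Gessel--Viennot lemma is a procedure that peels a tableau
from the outside and from the inside, in an order dictated by the
tableau. For tableau formulas of a different kind, which expand
Koornwinder polynomials in monomials, see \cite{CGR}.

The rest of the paper runs as follows. Section~\ref{sec:prelim}
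collects the known results that we use. Section~\ref{sec:rows} proves
the exchange relation, and Section~\ref{sec:weight} constructs the
weights. Theorem~\ref{thm:main} and the model of height \( 1 \) are
proved in Section~\ref{sec:boot}. Section~\ref{sec:prop} gives the
applications and says what we do not prove.

\section{Preliminaries}\label{sec:prelim}

Throughout, \( q,t\in(0,1) \) are real, \( a,b,c,d \) are
indeterminates, and \( z=abcd \). All partitions have at most \( n \)
parts, so \( h(u)\ge1 \) for each of their cells.

\subsection{Lecture hall tableaux}\label{sec:lht}

A \emph{floor} of shape \( \lm \) is a filling \( U \) with integers
\( 0\le U(u)<h(u) \) that decreases weakly along rows and strictly
down columns. Let \( \UU(\lm) \) be the set of floors, and put
\[
  \oU(u)=h(u)-1-U(u).
\]
The map \( U\mapsto\oU \) is a bijection onto the fillings with the
same bounds that increase strictly along rows and weakly down columns.

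For integers \( 0\le r<h \) and \( 0\le r'<h+1 \), we have
\( r/h\ge r'/(h+1) \) if and only if \( r\ge r' \). Now sort the cells
of a tableau \( T \) by the value \( s=\flr{T(u)/h(u)} \) and keep the
remainders \( T(u)\bmod h(u) \). The equivalence above gives two
bijections.
\begin{itemize}
\item A tableau \( T\in\LHT(\lm) \) corresponds to a chain
  \( \lambda=\lambda^0\supseteq\lambda^1\supseteq\cdots \) that
  stabilizes at \( \mu \), together with floors
  \( U_s\in\UU(\lambda^s/\lambda^{s+1}) \). The remainders are the
  entries of \( U_s \).
\item A tableau \( T\in\LHT^*(\lm) \) corresponds to a chain
  \( \mu=\mu^0\subseteq\mu^1\subseteq\cdots \) that stabilizes at
  \( \lambda \), together with floors
  \( U_s\in\UU(\mu^{s+1}/\mu^s) \). The remainders are the entries of
  \( \oU_s \).
\end{itemize}
In both cases we call \( U_0,U_1,\dots \) the floors of \( T \).

\subsection{Macdonald polynomials}

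The facts in this subsection are from \cite[Chapter~VI]{Macdonald}.
For a cell \( u=(i,j)\in\lambda \), let
\[
  \bb_\lambda(u)=\frac{1-q^{\lambda_i-j}t^{\lambda'_j-i+1}}
  {1-q^{\lambda_i-j+1}t^{\lambda'_j-i}},
\]
and let \( \bb_\lambda(u)=1 \) for \( u\notin\lambda \). Put
\( \bb_\lambda=\prod_u\bb_\lambda(u) \) and
\( Q_\lambda=\bb_\lambda P_\lambda \), where \( P_\lambda \) is the
Macdonald polynomial. If \( \mathsf R \) and \( \mathsf C \) are the
unions of the rows and of the columns that meet \( \lm \), the Pieri
coefficients are
\[
  \psi_\lm=\prod_{u\in\mathsf R\setminus\mathsf C}
  \frac{\bb_\mu(u)}{\bb_\lambda(u)},
  \qquad
  \varphi'_\lm=\prod_{u\in\mathsf R}\frac{\bb_\mu(u)}{\bb_\lambda(u)}.
\]
The first is defined for horizontal strips and the second for vertical
strips, and we set them equal to \( 0 \) on other shapes. On strips
they are positive, and they equal \( 1 \) when \( t=q \).

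Our matrices \( M=(M_{\lambda,\mu}) \) are indexed by partitions and
satisfy \( M_{\lambda,\mu}=0 \) unless \( \mu\subseteq\lambda \). We
identify \( M \) with the operator
\( Q_\mu\mapsto\sum_\lambda M_{\lambda,\mu}Q_\lambda \) on symmetric
power series in auxiliary variables \( \xi_1,\dots,\xi_n \). For
scalars \( x \) and \( y \), let \( S(x,y) \) be multiplication by
\( \prod_i(y\xi_i;q)_\infty/(x\xi_i;q)_\infty \). Then
\[
  S(x,y)_{\lambda,\mu}=P_\lm\left[\frac{x-y}{1-t}\right],
\]
where the bracket denotes the specialization
\( p_r\mapsto(x^r-y^r)/(1-t^r) \). The Pieri rules say that
\begin{equation}\label{eq:pieri}
  S(x,tx)_{\lambda,\mu}=x^{|\lm|}\psi_\lm,\qquad
  S(qx,x)_{\lambda,\mu}=(-x)^{|\lm|}\varphi'_\lm .
\end{equation}

Finally, let \( T_{q,i} \) be the shift \( \xi_i\mapsto q\xi_i \). For
either choice of sign, the Macdonald operator
\begin{equation}\label{eq:macop}
  \sum_{i=1}^n\prod_{j\ne i}\frac{t^{\pm1}\xi_i-\xi_j}{\xi_i-\xi_j}\,
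  T_{q,i}^{\pm1}
\end{equation}
acts on \( Q_\lambda \) by the scalar
\( \sum_i(q^{\lambda_i}t^{n-i})^{\pm1} \).

\subsection{Koornwinder polynomials}

Let \( X_i=x_i+x_i^{-1} \). The monic Koornwinder polynomial
\( K_\lambda \) is a symmetric polynomial in \( X_1,\dots,X_n \), and
it is symmetric in \( a,b,c,d \) \cite{Koo92}. We use the
normalization of \cite{Rains} for the interpolation polynomials. Write
\begin{gather*}
  \pt{\lambda}{a}=(aq^{\lambda_1}t^{n-1},\dots,aq^{\lambda_n}),\qquad
  \eta(\mu)=\sum_i(i-1)\mu_i,\\
  C^-_\mu(x)=\prod_{(i,j)\in\mu}(1-q^{\mu_i-j}t^{\mu'_j-i}x),\qquad
  C^+_\mu(x)=\prod_{(i,j)\in\mu}(1-q^{\mu_i+j-1}t^{2-\mu'_j-i}x).
\end{gather*}
The polynomial \( P^*_\mu(\vx;a) \) is symmetric in the \( X_i \), has
top homogeneous part \( P_\mu(X_1,\dots,X_n) \), and has coefficients
that are Laurent polynomials in \( a \). It vanishes at
\( \vx=\pt{\lambda}{a} \) unless \( \mu\subseteq\lambda \), and
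\begin{equation}\label{eq:norm}
  P^*_\mu(\pt{\mu}{a};a)=(qt^{n-1}a)^{-|\mu|}t^{\eta(\mu)}q^{-2\eta(\mu')}
  C^-_\mu(q)\,C^+_\mu(t^{2n-2}a^2);
\end{equation}
see \cite{Okounkov} and \cite[Section~3]{Rains}. Put
\( \ha=\sqrt{z/q} \) and
\[
  N(\chi)=(1-t\chi)(1-ab\chi)(1-ac\chi)(1-ad\chi).
\]
The evaluation formula \cite{vD,Sahi}, in the form of
\cite[Section~5]{Rains}, is
\begin{equation}\label{eq:eval}
  K_\mu(\pt{\emptyset}{a})=(t^{n-1}a)^{-|\mu|}t^{\eta(\mu)}
  \frac{\prod_{u\in\mu}N(\chi(u))}{C^-_\mu(t)\,C^+_\mu(t^{2n-2}\ha^2)}.
\end{equation}
The binomial formula \cite[Theorem~7.1]{Okounkov}, in the form of
\cite[(8.1)]{Koo15}, is
\begin{equation}\label{eq:binom}
  \frac{K_\lambda(\vx)}{K_\lambda(\pt{\emptyset}{a})}
  =\sum_{\mu\subseteq\lambda}
  \frac{P^*_\mu(\pt{\lambda}{\ha};\ha)}{P^*_\mu(\pt{\mu}{\ha};\ha)}\,
  \frac{P^*_\mu(\vx;a)}{K_\mu(\pt{\emptyset}{a})}.
\end{equation}

\section{Properties of weighted rows}\label{sec:rows}

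In this section we set up matrices that play the role of the rows of
the lecture hall graph, and we prove the relation that governs them.

A \emph{weight} is a function \( g \) of one variable \( \chi \),
defined at all the values \( \chi(u) \). For a matrix \( M \), let
\[
  M[g]_{\lambda,\mu}=M_{\lambda,\mu}\prod_{u\in\lm}g(\chi(u)).
\]
The map \( M\mapsto M[g] \) is a ring homomorphism that fixes diagonal
matrices, and \( M[g][g']=M[gg'] \).

Let \( \Gamma=S(1,0) \), so that \( \Gamma[x]=S(x,0) \) for a scalar
\( x \). These matrices commute with each other, and
\( S(x,y)=\Gamma[x]\Gamma[y]^{-1} \). Let \( Y \) be multiplication by
\( (\xi_1+\cdots+\xi_n)/(1-q) \). It is the coefficient of \( x \) in
\( \Gamma[x] \), and it is supported on shapes with one cell. Let
\( D^\pm \) be the diagonal matrices with entries
\( \sum_{u\in\lambda}\chi(u)^{\pm1} \).

\begin{lem}\label{lem:conj}
  For every scalar \( x \),
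  \[
    \Gamma[x]^{-1}D^+\Gamma[x]=D^++xY[\chi],\qquad
    \Gamma[x]D^-\Gamma[x]^{-1}=D^--xY[\chi^{-1}].
  \]
\end{lem}

\begin{proof}
  The operator \eqref{eq:macop} equals a constant plus
  \( (q^{\pm1}-1)D^\pm \). For
  \( \Pi=\prod_i(x\xi_i;q)_\infty^{-1} \) we have
  \[
    \Pi^{-1}T_{q,i}\Pi=(1-x\xi_i)T_{q,i},\qquad
    \Pi T_{q,i}^{-1}\Pi^{-1}=(1-x\xi_i/q)T_{q,i}^{-1}.
  \]
  So both left-hand sides have degree at most \( 1 \) in \( x \).
  Their coefficients of \( x \) are \( D^+Y-YD^+=Y[\chi] \) and
  \( YD^--D^-Y=-Y[\chi^{-1}] \).
\end{proof}

Put \( D=D^--zD^+ \). For a weight \( g \), consider the equation
\begin{equation}\label{eq:eigen}
  \bigl(D-Y[g/\chi]\bigr)M=MD .
\end{equation}
If \( \mu\subsetneq\lambda \), then
\( D_{\lambda,\lambda}-D_{\mu,\mu} \) is a polynomial in \( z \) with
positive constant term. By induction on \( |\lm| \), equation
\eqref{eq:eigen} therefore has a unique solution with all diagonal
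entries \( 1 \), and this remains true at \( z=0 \). Let
\( \Sigma_z \) be the solution for \( g=1 \). Its entries are rational
functions of \( z \) with no pole at \( 0 \). The solution for a
general \( g \) is \( \Sigma_z[g] \), and Lemma~\ref{lem:conj} shows
that \( \Sigma_0=\Gamma \).

\begin{lem}[Exchange relation]\label{lem:exchange}
  For any scalars \( x,y,\gamma \) and any weight \( g \),
  \[
    \Sigma_z\bigl[g\cdot(x+\gamma\chi+zy\chi^2)\bigr]
    =S(x,y)[g]\;\Sigma_z\bigl[g\cdot(y+\gamma\chi+zx\chi^2)\bigr].
  \]
\end{lem}

\begin{proof}
  It suffices to treat \( g=1 \) and then apply \( M\mapsto M[g] \).
  Let \( S=S(x,y) \). It commutes with \( Y \), and
  Lemma~\ref{lem:conj} gives
  \begin{align*}
    (D^--xY[\chi^{-1}])S&=\Gamma[x]D^-\Gamma[y]^{-1}=S(D^--yY[\chi^{-1}]),\\
    (D^++yY[\chi])S&=\Gamma[y]^{-1}D^+\Gamma[x]=S(D^++xY[\chi]).
  \end{align*}
  Hence
  \[
    \bigl(D-Y[x\chi^{-1}+\gamma+zy\chi]\bigr)S
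    =S\bigl(D-Y[y\chi^{-1}+\gamma+zx\chi]\bigr).
  \]
  Thus \( S\,\Sigma_z[y+\gamma\chi+zx\chi^2] \) solves
  \eqref{eq:eigen} for the weight \( x+\gamma\chi+zy\chi^2 \), and
  uniqueness finishes the proof.
\end{proof}

Take \( x=1 \) and \( y=0 \), and then set \( z=0 \) or
\( \gamma=0 \). We obtain
\begin{align}
  \label{eq:expand}
  \Gamma[g\cdot(1+\gamma\chi)]&=\Gamma[g]\,\Gamma[\gamma\chi g],\\
  \label{eq:shift}
  \Sigma_z[g]&=\Gamma[g]\,\Sigma_z[z\chi^2g].
\end{align}
These generalize \cite[Lemmas~4.10 and~4.7]{CJKK}, respectively. We
define the \emph{row} with weight \( g \) to be \( R[g] \), where
\[
  R=\Gamma[1-t\chi].
\]
Replacing \( g \) by \( (1-t\chi)g \) shows that \eqref{eq:expand}
also holds with \( R \) in place of \( \Gamma \).

\section{A \texorpdfstring{$(q,t)$}{(q,t)}-weight on lecture hall tableaux}
\label{sec:weight}

In this section we write the entries of \( R \) and \( R^{-1} \) as
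finite sums over floors.

\begin{defn}\label{def:wt}
  Let \( U\in\UU(\lm) \). Start with \( \kappa=\lambda \),
  \( \rho=\mu \), and \( p=e=0 \). As long as \( p<n \), perform one
  of the following steps.
  \begin{itemize}
  \item \emph{Outer step}, if \( e=\rho_{n-p} \). Delete from
    \( \kappa \) the cells of \( \kappa/\rho \) with \( U(u)=p \),
    obtaining \( \kappa^- \). Record \( \psi_{\kappa/\kappa^-} \), and
    replace \( (\kappa,p) \) by \( (\kappa^-,p+1) \).
  \item \emph{Inner step}, if \( e<\rho_{n-p} \). Add to \( \rho \)
    the cells of \( \kappa/\rho \) with \( \oU(u)=e \), obtaining
    \( \rho^+ \). Record \( \varphi'_{\rho^+/\rho} \), and replace
    \( (\rho,e) \) by \( (\rho^+,e+1) \).
  \end{itemize}
  We will see that the procedure is well defined and ends with
  \( \kappa=\rho \). Call a cell \emph{outer} or \emph{inner}
  according to the step that removes it from \( \kappa/\rho \), and
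  let \( \Psi(U) \) be the product of the recorded numbers. Define
  \begin{align*}
    \wt(U)&=\Psi(U)\prod_{u\text{ outer}}t^{U(u)}
            \prod_{u\text{ inner}}tq^{-\oU(u)-1}\chi(u),\\
    \wt^*(U)&=\Psi(U)\prod_{u\text{ outer}}t^{-U(u)}\chi(u)
              \prod_{u\text{ inner}}q^{\oU(u)}.
  \end{align*}
  For a tableau \( T \) with floors \( U_0,U_1,\dots \), let
  \( \wt(T)=\prod_s\wt(U_s) \) and \( \wt^*(T)=\prod_s\wt^*(U_s) \).
\end{defn}

If \( t=q \), then \( \Psi(U)=1 \) and \( \chi(u)=q^{h(u)-1} \). In
that case \( \wt(U)=\prod_uq^{U(u)} \) and
\( \wt^*(U)=\prod_uq^{\oU(u)} \), as claimed in the introduction.

\begin{exam}
  Let \( n=2 \), \( \lambda=(2,1) \), and \( \mu=(1) \). A floor has
  \( U(2,1)=0 \) and \( U(1,2)\in\{0,1,2\} \). The cell \( (1,2) \) is
  outer in the first two cases and inner in the third. The three
  weights are
  \[
    1,\qquad \frac{t(1-t)(1+q)}{1-qt},\qquad \frac{t^2(1-q^2)}{1-qt},
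  \]
  and their sum is \( 1+t+qt \).
\end{exam}

\begin{thm}\label{thm:row}
  For \( \mu\subseteq\lambda \),
  \[
    R_{\lambda,\mu}=\sum_{U\in\UU(\lm)}\wt(U),\qquad
    (R^{-1})_{\lambda,\mu}=(-1)^{|\lm|}\sum_{U\in\UU(\lm)}\wt^*(U).
  \]
\end{thm}

\begin{proof}
  Define
  \[
    G_{p,e}=\Gamma[t^p-tq^{-e}\chi],\qquad
    G^*_{p,e}=\Gamma[q^e-t^{1-p}\chi]^{-1},
  \]
  so that \( G_{0,0}=R \) and \( G^*_{0,0}=R^{-1} \). By
  \eqref{eq:expand} we have
  \( \Gamma[x-y\chi]=\Gamma[x]\Gamma[-y\chi] \) for \( x\ne0 \). It
  follows that
  \begin{align}
    \label{eq:outer}
    G_{p,e}&=S(t^p,t^{p+1})\,G_{p+1,e},
    & G^*_{p,e}&=S(-t^{-p},-t^{1-p})[\chi]\,G^*_{p+1,e},\\
    \label{eq:inner}
    G_{p,e}&=G_{p,e+1}\,S(-tq^{-e},-tq^{-e-1})[\chi],
    & G^*_{p,e}&=G^*_{p,e+1}\,S(q^{e+1},q^e).
  \end{align}
  By \eqref{eq:pieri}, the factors \( S \) in \eqref{eq:outer} are
  supported on horizontal strips. Their entries are \( \psi \) times
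  \( t^p \) or \( -t^{-p}\chi(u) \) for each cell. The factors
  \( S \) in \eqref{eq:inner} are supported on vertical strips. Their
  entries are \( \varphi' \) times \( tq^{-e-1}\chi(u) \) or
  \( -q^e \) for each cell. These are the contributions of an outer
  and an inner step in Definition~\ref{def:wt}, with one sign per cell
  in the starred case.

  Consider states \( (\kappa,\rho,p,e) \) with
  \( \rho\subseteq\kappa\subseteq\lambda \) and \( 0\le p\le n \).
  Call a state \emph{admissible} if \( \kappa/\rho \) has no cell
  below row \( n-p \) and, when \( p<n \), we have
  \( e\le\rho_{n-p} \). In an admissible state every cell
  \( u=(i,j) \) of \( \kappa/\rho \) has \( i\le n-p \) and
  \( j\ge e+1 \), and hence
  \begin{equation}\label{eq:room}
    h(u)\ge p+e+1.
  \end{equation}
  Let \( \UU_{p,e}(\kappa/\rho) \) be the set of floors of shape
  \( \kappa/\rho \) with \( U\ge p \) and \( \oU\ge e \) in every
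  cell.

  We claim that, from an admissible state, the procedure exhausts
  every \( U\in\UU_{p,e}(\kappa/\rho) \), and that the resulting
  weights \( \wt \) and \( \wt^* \) sum to
  \( (G_{p,e})_{\kappa,\rho} \) and
  \( (-1)^{|\kappa/\rho|}(G^*_{p,e})_{\kappa,\rho} \). The theorem is
  the case of the state \( (\lambda,\mu,0,0) \). If \( p=n \), then
  \( \kappa=\rho \) and the claim is trivial. Otherwise
  \( e\le\lambda_1 \), so we may use downward induction on \( p+e \).
  Let \( i=n-p \).

  Suppose that \( e=\rho_i \). The cells with \( U(u)=p \) form a
  horizontal strip \( \kappa/\kappa^- \), and the rest of \( U \) lies
  in \( \UU_{p+1,e}(\kappa^-/\rho) \). Conversely, by \eqref{eq:room},
  any such strip and any element of \( \UU_{p+1,e}(\kappa^-/\rho) \)
  combine to an element of \( \UU_{p,e}(\kappa/\rho) \). Compare this
  decomposition with the \( (\kappa,\rho) \)-entry of
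  \eqref{eq:outer}. The cell \( v=(i,\rho_i+1) \) has
  \( h(v)=p+e+1 \) and \( \chi(v)=q^et^p \). If \( v\in\kappa^- \),
  then \( \UU_{p+1,e}(\kappa^-/\rho) \) is empty. The
  \( (\kappa^-,\rho) \)-entries of \( G_{p+1,e} \) and
  \( G^*_{p+1,e} \) then vanish as well, because both of their
  weights vanish at \( \chi(v) \). If \( v\notin\kappa^- \), then row
  \( i \) of \( \kappa^-/\rho \) is empty, the state
  \( (\kappa^-,\rho,p+1,e) \) is admissible, and the induction
  hypothesis applies.

  Suppose that \( e<\rho_i \). The cells with \( \oU(u)=e \) form a
  vertical strip \( \rho^+/\rho \), and the rest of \( U \) lies in
  \( \UU_{p,e+1}(\kappa/\rho^+) \). By \eqref{eq:room} this
  decomposition is again a bijection. The state
  \( (\kappa,\rho^+,p,e+1) \) is admissible since
  \( e+1\le\rho_i\le\rho^+_i \). The claim now follows from
  \eqref{eq:inner} and the induction hypothesis.
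\end{proof}

\section{From interpolation polynomials to Koornwinder polynomials}
\label{sec:boot}

We now identify the mixed moments with products of rows. Let
\( \vK \), \( \vH \), and \( \vP \) be the column vectors with entries
\( K_\lambda \), \( H_\lambda \), and \( P^*_\lambda(\vx;a) \). Thus
\( \vP=\ts\vK \) and \( \vH=\sigma\vK \). Put
\[
  f(\chi)=-\frac{(1-ab\chi)(1-ac\chi)(1-ad\chi)}{a\chi}.
\]

\subsection{The weight system of infinite height}

\begin{prop}\label{prop:ts}
  We have \( \ts=\Sigma_z[(1-t\chi)f] \).
\end{prop}

\begin{proof}
  Let \( m_\mu=P^*_\mu(\pt{\mu}{\ha};\ha)K_\mu(\pt{\emptyset}{a}) \).
  In the product of \eqref{eq:norm} and \eqref{eq:eval} the factors
  \( C^+_\mu \) cancel. Since \( \bb_\mu=C^-_\mu(t)/C^-_\mu(q) \) and
  \( \prod_{u\in\mu}\chi(u)=q^{\eta(\mu')}t^{(n-1)|\mu|-\eta(\mu)} \),
  we get
  \[
    m_\mu=\frac1{\bb_\mu}\prod_{u\in\mu}\frac{N(\chi(u))}{qa\ha\,\chi(u)^2}.
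  \]
  By \eqref{eq:binom},
  \( \tn_{\lambda,\mu}=K_\lambda(\pt{\emptyset}{a})
  P^*_\mu(\pt{\lambda}{\ha};\ha)/m_\mu \). In particular \( \tn \) is
  triangular with diagonal entries \( 1 \).

  Let \( E_\mu \) be the value of \( X_1+\cdots+X_n \) at
  \( \pt{\mu}{\ha} \). Summing over the cells of each row gives
  \[
    E_\lambda-E_\mu=\frac{1-q}{q\ha}(D_{\lambda,\lambda}-D_{\mu,\mu}).
  \]
  We have the Pieri rule
  \[
    (X_1+\cdots+X_n-E_\mu)P^*_\mu(\vx;\ha)
    =(1-q)\sum_\kappa\frac{\bb_\kappa}{\bb_\mu}Y_{\kappa,\mu}P^*_\kappa(\vx;\ha).
  \]
  Indeed, the top homogeneous parts agree by the definition of
  \( Y \). So the difference of the two sides is a linear combination
  of the \( P^*_\rho \) with \( |\rho|\le|\mu| \). It vanishes at
  \( \pt{\rho}{\ha} \) for all such \( \rho \), and so it is zero by
  triangularity and \eqref{eq:norm}.

  Evaluate this rule at \( \pt{\lambda}{\ha} \) and multiply by
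  \( K_\lambda(\pt{\emptyset}{a})/m_\mu \). The result is
  \[
    (D_{\lambda,\lambda}-D_{\mu,\mu})\tn_{\lambda,\mu}
    =\sum_\kappa\tn_{\lambda,\kappa}\,Y[N/(a\chi^2)]_{\kappa,\mu}.
  \]
  Since \( N/(a\chi^2)=-(1-t\chi)f/\chi \), this says that
  \( \ts=\tn^{-1} \) solves \eqref{eq:eigen} for \( g=(1-t\chi)f \).
\end{proof}

By Proposition~\ref{prop:ts}, the denominators of the coefficients of
\( K_\lambda \) involve only powers of \( a \) and polynomials in
\( z \) with nonzero constant term. By the symmetry in \( a \) and
\( b \), no power of \( a \) occurs. We may therefore set any of the
parameters equal to \( 0 \).

\begin{prop}\label{prop:product}
  As formal series in \( a,b,c,d \),
  \[
    \ts=R[\tw_0]R[\tw_1]R[\tw_2]\cdots,\qquad
    \sigma=R[w_0]R[w_1]R[w_2]\cdots.
  \]
\end{prop}

\begin{proof}
  Iterating \eqref{eq:shift} in Proposition~\ref{prop:ts} gives
  \[
    \ts=R[f]\,R[z\chi^2f]\cdots R[(z\chi^2)^{m-1}f]\;
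    \Sigma_z[(z\chi^2)^m(1-t\chi)f].
  \]
  The last factor tends to the identity matrix as \( m\to\infty \).
  Now split each row by \eqref{eq:expand}, using the factors
  \( 1-ad\chi \), \( 1-ac\chi \), and \( 1-ab\chi \) in this order.
  The row \( R[(z\chi^2)^mf] \) becomes
  \( R[\tw_{8m}]\cdots R[\tw_{8m+7}] \), which proves the first
  formula.

  Setting \( b=c=d=0 \) in it gives \( \vP=R[\tw_0]\vK(a,0,0,0) \).
  Since \( \vP \) does not depend on \( b,c,d \), we can cancel the
  first row and obtain
  \begin{equation}\label{eq:bigH}
    \vK(a,0,0,0)=R[w_1]R[w_2]\cdots\vK(a,b,c,d).
  \end{equation}
  At \( c=d=0 \) this reads \( \vK(a,0,0,0)=R[b]\vK(a,b,0,0) \).
  Putting \( a=0 \) gives
  \( \vH=R[b]\vK(0,b,0,0)=R[b]\vK(b,0,0,0) \). Hence
  \( \vH=R[a]\vK(a,0,0,0) \), and \eqref{eq:bigH} gives the second
  formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:product}, \( \sigma_{\lambda,\mu} \) is the
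  sum of \( \prod_sR[w_s]_{\lambda^s,\lambda^{s+1}} \) over the chains
  \( \lambda=\lambda^0\supseteq\lambda^1\supseteq\cdots \) that
  stabilize at \( \mu \). Expand each factor over floors by
  Theorem~\ref{thm:row}. The first bijection of Section~\ref{sec:lht}
  turns the result into the stated sum over \( \LHT(\lm) \). For
  \( \nu=\cdots R^{-1}[w_1]\,R^{-1}[w_0] \), use the second formula of
  Theorem~\ref{thm:row} and the second bijection. The same argument
  applies to \( \ts \) and \( \tn \).
\end{proof}

\begin{remark}
  Okounkov's combinatorial formula \cite[Theorem~5.2]{Okounkov}
  expands \( P^*_\mu \) in the variables \( X_i \) as a sum over
  reverse tableaux of shape \( \mu \). Together with the formula for
  \( \tn \), it expands \( K_\lambda \) in these variables. For
  \( n=1 \) it supplies the extra bottom row of
  \cite[Theorem~4.24]{CJKK}.
\end{remark}

\subsection{The weight system of height 1}

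Let \( \mu\subsetneq\lambda \), and let \( B \) be the set of leftmost
cells, or the set of rightmost cells, of the nonempty rows of
\( \lm \). Choose cells \( u_0=(n+1,1),u_1,\dots,u_J \) that include
all of \( B \), each one directly above or directly to the right of
the previous one. Then \( h(u_k)=k \). Put \( y_k=t\chi(u_k) \), so
that \( y_0=1 \) and \( y_{k+1}\in\{ty_k,qy_k\} \), and put
\[
  g_k(\chi)=f(\chi)\,\frac{t(t-z\chi)}{(t-zy_k\chi)(t-zy_{k+1}\chi)}.
\]

\begin{thm}\label{thm:height1}
  If \( B \) consists of the leftmost cells, then
  \[
    \ts_{\lambda,\mu}=\sum\prod_{k=0}^{J-1}
    \Biggl(P_{\kappa^k/\kappa^{k+1}}\left[\frac{y_k-y_{k+1}}{1-t}\right]
    \prod_{u\in\kappa^k/\kappa^{k+1}}g_k(\chi(u))\Biggr),
  \]
  summed over the chains
  \( \lambda=\kappa^0\supseteq\cdots\supseteq\kappa^J=\mu \) with
  \( u\notin\kappa^{h(u)} \) for all \( u\in B \). If \( B \) consists
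  of the rightmost cells, then
  \[
    \tn_{\lambda,\mu}=\sum\prod_{k=0}^{J-1}
    \Biggl(P_{\kappa^{k+1}/\kappa^k}\left[\frac{y_{k+1}-y_k}{1-t}\right]
    \prod_{u\in\kappa^{k+1}/\kappa^k}g_k(\chi(u))\Biggr),
  \]
  summed over the chains
  \( \mu=\kappa^0\subseteq\cdots\subseteq\kappa^J=\lambda \) with
  \( u\in\kappa^{h(u)} \) for all \( u\in B \).
\end{thm}

\begin{proof}
  Let
  \[
    M_k=\Sigma_z\left[f\cdot\frac{(t-z\chi)(y_k-t\chi)}{t-zy_k\chi}\right],
  \]
  so that \( M_0=\ts \). Apply Lemma~\ref{lem:exchange} with
  \( g=g_k \), \( x=y_k \), \( y=y_{k+1} \), and
  \( \gamma=-t-zxy/t \). As
  \( x+\gamma\chi+zy\chi^2=(x-t\chi)(t-zy\chi)/t \), we obtain
  \[
    M_k=S(y_k,y_{k+1})[g_k]\,M_{k+1},\qquad
    M_k^{-1}=M_{k+1}^{-1}\,S(y_{k+1},y_k)[g_k].
  \]
  The weight of \( M_k \) vanishes at \( \chi(u_k) \). Hence an entry
  of \( M_k \) or of \( M_k^{-1} \) is zero whenever its skew shape
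  contains \( u_k \).

  Expand \( (M_0)_{\lambda,\mu} \) one factor at a time. Whenever
  \( u_k\in B \), discard the terms with \( u_k\in\kappa^k \), which
  are zero. After \( J \) steps, \( \kappa^J/\mu \) contains no
  leftmost cell and is therefore empty. This gives the first formula.
  For the second, expand \( (M_0^{-1})_{\lambda,\mu} \) from the right
  and discard the terms with \( u_k\in B \) and
  \( u_k\notin\kappa^k \).
\end{proof}

If \( t=q \), then \( y_k=q^k \), and the chains that contribute to
the first sum are the floors of shape \( \lm \). A cell \( u \) with
entry \( k \) has weight \( q^kg_k(\chi(u)) \), which is twice the
weight in \cite[Proposition~4.22]{CJKK}.

\begin{remark}
  These sums are finite, so we can let \( q\to1 \) term by term. Put
  \( t=q^\theta \) and replace \( a,b,c,d \) by
  \( q^a,q^b,q^c,q^d \); this is the limit that leads to the
  multivariate Wilson polynomials. The skew Macdonald polynomials in
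  the first sum tend to skew Jack polynomials with all \( p_r \) equal
  to \( 1 \), or all equal to \( 1/\theta \). Writing
  \( \chi=q^\gamma \), \( y_k=q^{\upsilon_k} \), and
  \( \zeta=a+b+c+d-\theta \), we have
  \[
    \lim_{q\to1}\frac{g_k(\chi)}{(\log q)^2}
    =-\frac{(a+b+\gamma)(a+c+\gamma)(a+d+\gamma)(\zeta+\gamma)}
    {(\zeta+\gamma+\upsilon_k)(\zeta+\gamma+\upsilon_{k+1})}.
  \]
\end{remark}

\section{Combinatorial properties of Koornwinder polynomials}
\label{sec:prop}

\subsection{Positivity}

Let \( \vi=\sqrt{-1} \).

\begin{cor}\label{cor:pos}
  For \( 0<q,t<1 \), both
  \[
    \vi^{-|\lm|}\sigma_{\lambda,\mu}(\vi a,\vi b,\vi c,\vi d)
    \qquad\mbox{and}\qquad
    \vi^{|\lm|}\nu_{\lambda,\mu}(\vi a,\vi b,\vi c,\vi d)
  \]
  are power series in \( a,b,c,d \) with nonnegative coefficients.
\end{cor}

\begin{proof}
  Each \( w_s \) is \( (-\chi)^r \) times a monomial of degree
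  \( 2r+1 \) in \( a,b,c,d \), for some \( r\ge0 \). The substitution
  turns it into \( \vi\chi^r \) times the same monomial. Now apply
  Theorem~\ref{thm:main}, in which all the weights \( \wt \) and
  \( \wt^* \) are positive.
\end{proof}

\begin{remark}
  For \( t=q \) the first series is a minor of the matrix in
  \cite[Corollary~6.2]{CJKK}, and it is also positive coefficientwise
  in \( q \). For independent \( q \) and \( t \) the analogous
  statement is false. If \( n=2 \) and \( b=c=d=0 \), then
  \[
    \sigma_{(2),\emptyset}=a^2\left(1+t^2+\frac{t(1-t)(1+q)}{1-qt}\right),
  \]
  whose expansion contains the term \( -a^2qt^3 \). We also do not
  settle Rains' conjecture \cite[Conjecture~4.4]{CW}. It concerns the
  case \( t=q \), with a different reference basis and different
  parameters; see \cite{CKK,CKKLLS} for the cases that are known.
\end{remark}

\subsection{The symmetry of \texorpdfstring{$a,b,c,d$}{a,b,c,d}}

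The weights \( w_s \) treat the four parameters differently. The next
proof shows, without reference to \( K_\lambda \), why the generating
functions are nevertheless symmetric. It extends
\cite[Section~6.2]{CJKK} and uses the same blocks of rows.

\begin{prop}\label{prop:sym}
  The product \( R[w_0]R[w_1]\cdots \) is symmetric in \( a,b,c,d \).
  More precisely, for each of the transpositions \( (a\,b) \),
  \( (b\,c) \), and \( (c\,d) \), it splits into invariant blocks of
  at most four consecutive rows.
\end{prop}

\begin{proof}
  For scalars \( x,y \) and a weight \( g \), the rows \( R[xg] \) and
  \( R[yg] \) commute, because \( \Gamma[x] \) and \( \Gamma[y] \) do.
  Let \( g=(z\chi^2)^m(1-ab\chi) \). Every row not mentioned below is
  fixed by the transposition in question.

  The transposition \( (b\,c) \) swaps the commuting rows \( 8m+1 \)
  and \( 8m+2 \), and the commuting rows \( 8m+5 \) and \( 8m+6 \).
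  For \( (c\,d) \), the rows \( 8m+2,\dots,8m+5 \) multiply to
  \( R[cg]R[dg] \) by \eqref{eq:expand}, and this product is
  invariant. For \( (a\,b) \), the rows \( 0 \) and \( 1 \) commute,
  and the rows \( 8m+6,\dots,8m+9 \) multiply to the invariant product
  \( R[-acd\chi g]R[-bcd\chi g] \).
\end{proof}

\subsection{Big and little \texorpdfstring{$q$}{q}-Jacobi polynomials}

The multivariate big and little \( q \)-Jacobi polynomials are limits
of Koornwinder polynomials \cite{SK}. Up to a change of parameters in
the first case, they are
\begin{align*}
  K^B_\lambda(\vx)&=\lim_{\epsilon\to0}\epsilon^{|\lambda|}
    K_\lambda(\vx/\epsilon;\,a/\epsilon,\epsilon b,c/\epsilon,\epsilon d),\\
  K^L_\lambda(\vx)&=\lim_{\epsilon\to0}(\epsilon q^{-1/2})^{|\lambda|}
    K_\lambda(q^{1/2}\vx/\epsilon;\,-q^{1/2},-q^{1/2}\alpha,
    q^{1/2}/\epsilon,\epsilon q^{1/2}\beta).
\end{align*}
For these families the natural reference basis consists of the
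Macdonald polynomials.

\begin{cor}\label{cor:jacobi}
  The mixed moments and the coefficients of \( K^B_\lambda \) and of
  \( K^L_\lambda \), relative to the basis \( P_\lambda(\vx) \), are
  given by the formulas of Theorem~\ref{thm:main} with the respective
  weights
  \begin{align*}
    (w_{4m},w_{4m+1},w_{4m+2},w_{4m+3})
    &=(abcd\chi^2)^m\,(a,\,c,\,-abc\chi,\,-acd\chi),\\
    (w_{2m},w_{2m+1})&=(q^2\alpha\beta\chi^2)^m\,(1,\,-q\alpha\chi).
  \end{align*}
\end{cor}

\begin{proof}
  Both \( H_\lambda \) and \( P^*_\lambda \) have top homogeneous part
  \( P_\lambda \), so after rescaling they tend to
  \( P_\lambda(\vx) \). In both limits \( z \) does not depend on
  \( \epsilon \). For \( K^B_\lambda \), rescale the identity
  \( \vH=\sigma\vK \). This multiplies each \( w_s \) by
  \( \epsilon \). The rows that do not tend to the identity are those
  with \( s=0 \) or \( s\equiv2,3,6,7\pmod 8 \), and they give the
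  first list. For \( K^L_\lambda \), rescale \( \vP=\ts\vK \). Here
  \( z=q^2\alpha\beta \) and
  \( \epsilon q^{-1/2}f\to1-q\alpha\chi \). Then \eqref{eq:shift} and
  \eqref{eq:expand} give the second list. In both cases we finish as
  in the proof of Theorem~\ref{thm:main}.
\end{proof}

For \( t=q \), \( \alpha=-uv \), and \( \beta=-u/v \), the statement
about \( K^L_\lambda \) is the tableau formula of Corteel and Kim
\cite{CK}.

\end{document}
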